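\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\Tate}{\widehat{H}}

\begin{document}

\title{Loop spaces, fixed points and products of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the mod $p$ counterpart of the theorem of Allday and Halperin that ellipticity passes to the fixed sets of torus actions. If an elementary abelian $p$-group acts on a simply connected finite complex whose mod $p$ loop space homology has polynomial growth of degree $k$, then every simply connected fixed component has growth of degree at most $k$. For an arbitrary component, the pro-$p$ completion of the fundamental group is $p$-adic analytic of dimension at most $k$. For homologically trivial actions of $\Z/p$ on simply connected products of odd spheres, a nonempty fixed set is connected and the degree is preserved exactly. The results hold for all primes.
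\end{abstract}

\noindent
MSC classification 2020: 57S17, 55M35, 55P35, 55P62, 55S30.\\
Keywords: Smith theory, elliptic spaces, bar construction, Massey products.

\tableofcontents

\section{Introduction}

Smith theory says that the fixed set of a periodic map has no more homology than the ambient space. We prove a statement of the same kind for loop spaces. More precisely, we show that:
\begin{enumerate}
\item polynomial growth of mod $p$ loop space homology passes to the fixed components of an elementary abelian $p$-group, without increase of degree (Theorem \ref{thm:main} and Corollaries \ref{cor:elliptic} and \ref{cor:analytic}), and
\item for a homologically trivial action of $\Z/p$ on a simply connected product of $k$ odd spheres, a nonempty fixed set is connected, and if it is simply connected then it is rationally a tower of exactly $k$ odd spherical fibrations (Theorem \ref{thm:even} and Corollary \ref{cor:tower}).
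\end{enumerate}
We begin with the background to these statements.

A simply connected finite complex is \emph{elliptic} over a field if the homology of its loop space over that field grows at most polynomially \cite{FHT91}. Simply connected products of spheres and compact homogeneous spaces are elliptic over every field. The condition is restrictive. Over $\Q$ it means that the rational homotopy is finite dimensional, and it forces Poincar\'e duality and a nonnegative Euler characteristic \cite[\S\S32--33]{FHT01}.

For tori, the effect of taking fixed points has been understood since the work of Allday \cite{All78} and Allday and Halperin \cite{AH78}; see also \cite{AP93}. The minimal model of a fixed component has no more generators than that of the ambient space, and the homotopy Euler characteristic is unchanged. The proofs localise a Sullivan model of the Borel construction. Much of the cohomological theory of torus actions has a parallel for elementary abelian $p$-groups, so one is led to the following problem.

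\begin{question}\label{q:main}
Does ellipticity over $\F$ pass to the fixed components of an action of $(\Z/p)^r$?
\end{question}

The obstacle is that there are no Sullivan models mod $p$. Tame models can replace them when $p$ is large compared with the dimension, as in Hanke's work on free actions \cite{Han09}. At an arbitrary prime, the results we know of concern cohomology. Su \cite{Su64} and Bredon \cite[Chapter VII]{Bre72} listed the possible cohomology rings of fixed sets in a product of two spheres. Puppe \cite{Pup74} bounded the number of generators of the cohomology of a fixed component when the Borel spectral sequence degenerates. Dwyer and Wilkerson \cite{DW88} recovered the cohomology of the fixed set from equivariant cohomology and Steenrod operations. Loop space homology, however, depends also on Massey products, and a fixed set can have these even when the ambient space has none (Example \ref{ex:heisenberg}).

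We answer Question \ref{q:main} in the affirmative. Write $b_Y(n)$ for the sum of the mod $p$ Betti numbers of $\Omega Y$ in degrees at most $n$. For a simply connected fixed component $F$ of a simply connected finite complex $X$ of dimension $d\geq 2$, our inequality reads
\[
b_F(n)\leq b_X\big((d-1)n\big).
\]
The loop space is infinite dimensional, so the localisation theorem does not apply to it. It does apply to the finite stages of the bar construction, but their cohomology usually grows exponentially. We therefore apply it to the \emph{map} from one stage to a later one, which factors equivariantly through a small complex. Chain level localisation has been used to obtain other Smith-type inequalities, for instance by Lipshitz and Treumann for Hochschild homology \cite{LT16} and by VandeBogert in his proof of Carlsson's conjecture for $p=2$ \cite{Van26}.

The plan is the following. Section \ref{sec:bar} recalls the bar construction and defines a growth function for spaces that need not be simply connected. In Section \ref{sec:massey} we use matrices of Massey product data to compare this function with the fundamental group. Section \ref{sec:fixed} contains the main inequality and Section \ref{sec:odd} the reverse inequality for products of odd spheres. Section \ref{sec:examples} gives examples, and Section \ref{sec:beyond} records what we do not prove.

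\section{The bar construction}\label{sec:bar}

Throughout, $p$ is a prime and $R$ is either $\F$ or $\Z_{(p)}$. The second choice is needed only in Section \ref{sec:odd}.

Let $Y$ be a CW complex and let $\mathcal A(Y)=C^\bullet(Y;R)$ be its algebra of normalised singular cochains. Evaluation at two points $x,x'\in Y$ gives two $\mathcal A(Y)$-module structures on $R$. Their derived tensor product is computed by the \emph{bar complex}
\[
B(Y;x,x')=\bigoplus_{j\geq 0}\overline{\mathcal A}(Y)^{\otimes j},\qquad \overline{\mathcal A}(Y)=\mathcal A(Y)/R\cdot 1,
\]
in which $[a_1|\cdots|a_j]$ has degree $\sum_i(|a_i|-1)$. All these modules are flat over $R$, and the complex over $\F$ is the reduction of the complex over $\Z_{(p)}$.

When $x=x'$ we write $B(Y)$ and identify $\overline{\mathcal A}(Y)$ with the kernel of evaluation at $x$. With $e_i=\sum_{l\leq i}(|a_l|-1)$, the differential is then
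\begin{equation}\label{eq:D}
D[a_1|\cdots|a_j]=-\sum_{i=1}^{j}(-1)^{e_{i-1}}[\cdots|da_i|\cdots]+\sum_{i=1}^{j-1}(-1)^{e_i}[\cdots|a_ia_{i+1}|\cdots].
\end{equation}

For any $x,x'$, the words of length at most $n$ form a subcomplex $B_n$, and $B_n/B_{n-1}$ is a shift of $\overline{\mathcal A}(Y)^{\otimes n}$. The construction is strictly functorial. In particular, a group acting on $Y$ and fixing $x$ and $x'$ acts on each $B_n$.

\begin{lemma}\label{lem:bar}
Let $Y$ be a simply connected finite complex, and let $d\geq2$ be such that $H^i(Y;\F)=0$ for $i>d$. Write $B=B(Y;x,x')$. Then
\begin{enumerate}
\item the cohomology of $B_n$ lies in degrees $0,\dots,(d-1)n$;
\item the map $H^i(B_n)\to H^i(B)$ is an isomorphism for $i\leq n$;
\item $H^\bullet(B)\cong H^\bullet(\Omega Y;R)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The complex $\overline{\mathcal A}(Y)$ is quasi-isomorphic to a finite complex of free $R$-modules whose differential vanishes mod $p$. That complex lies in degrees $2,\dots,d$. Hence $B_j/B_{j-1}$ has cohomology only in degrees $j,\dots,(d-1)j$. This gives the first claim. It also shows that $B/B_n$ has cohomology only in degrees greater than $n$, which gives the second. The third is the Eilenberg--Moore theorem \cite{EM66} for the space of paths from $x$ to $x'$, which is homotopy equivalent to $\Omega Y$.
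\end{proof}

\begin{remark}\label{rem:components}
If $x$ and $x'$ lie in different components of $Y$, then $B(Y;x,x')$ is acyclic. Indeed, $\mathcal A(Y)$ is then a product of two algebras and the two modules are supported on different factors.
\end{remark}

A fixed component need not be simply connected. We therefore measure its bar complex by word length instead of by degree.

\begin{definition}
For a connected pointed finite complex $Y$, and with $R=\F$, put
\[
\beta_Y(n)=\dim\operatorname{im}\big(H^\bullet(B_n(Y))\to H^\bullet(B(Y))\big).
\]
The \emph{growth} of $Y$ at $p$ is
\[
g_p(Y)=\limsup_{n\to\infty}\frac{\log\beta_Y(n)}{\log n}.
\]
\end{definition}

If $Y$ is simply connected, Lemma \ref{lem:bar} gives
\begin{equation}\label{eq:compare}
b_Y(n)\leq\beta_Y(n)\leq b_Y\big((d-1)n\big),\qquad b_Y(n)=\sum_{i\leq n}\dim H^i(\Omega Y;\F).
\end{equation}
So in that case $g_p(Y)$ is the degree of growth of $b_Y$, and it is finite precisely when $Y$ is elliptic over $\F$.

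\begin{example}
If $Y=S^{n_1}\times\dots\times S^{n_k}$ with all $n_i\geq2$, the Poincar\'e series of $\Omega Y$ is $\prod_i(1-t^{n_i-1})^{-1}$. Hence $g_p(Y)=k$ for every $p$.
\end{example}

\section{From Massey product data to cocycles}\label{sec:massey}

Next we check that $\beta_Y$ sees the fundamental group. A strictly upper triangular matrix $A$ of $1$-cochains satisfying
\begin{equation}\label{eq:massey}
dA=A\cup A
\end{equation}
is the data of a vanishing Massey product, in the matrix notation of May \cite{May69}. Dwyer \cite{Dwy75} observed that such matrices correspond to unipotent representations. We use them to write down cocycles in the bar complex. The outcome is the easy half of a theorem which, for differential forms, is due to Chen \cite{Che77}.

\begin{proposition}\label{prop:pi1}
Let $Y$ be a connected finite complex, let $\pi=\pi_1(Y,x)$ and let $I$ be the augmentation ideal of $\F[\pi]$. Then
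\[
\dim\F[\pi]/I^{n+1}\leq\beta_Y(n).
\]
\end{proposition}
\begin{proof}
Restrict cochains to the singular simplices all of whose vertices lie at $x$. This is a quasi-isomorphism of augmented algebras, so it induces quasi-isomorphisms on all $B_n$ and on $B$. After this replacement $B$ vanishes in negative degrees, and $H^0(B)$ is the space of cocycles of degree zero.

Let $\rho$ be the representation of $\pi$ on $U=\F[\pi]/I^{n+1}$ by left multiplication. In a basis adapted to the powers of $I$, the matrices $1-\rho(\gamma)$ are strictly block upper triangular, with at most $n+1$ diagonal blocks. Define a matrix of $1$-cochains by $A(\sigma)=1-\rho(\sigma)$. On a $2$-simplex with edges $\sigma_{01},\sigma_{12},\sigma_{02}$ we have $\rho(\sigma_{02})=\rho(\sigma_{01})\rho(\sigma_{12})$, so
\[
A(\sigma_{12})-A(\sigma_{02})+A(\sigma_{01})=\big(1-\rho(\sigma_{01})\big)\big(1-\rho(\sigma_{12})\big).
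\]
This is \eqref{eq:massey}. Now form the matrix
\[
Z=1+[A]+[A|A]+[A|A|A]+\cdots,
\]
where adjacent matrix indices are contracted. The terms of length greater than $n$ vanish, so the entries of $Z$ have degree zero and lie in $B_n$. By \eqref{eq:D} and \eqref{eq:massey}, each term of $DZ$ containing $dA$ cancels the corresponding term containing $A\cup A$. Hence $DZ=0$.

Suppose that a linear combination of entries of $Z$ vanishes. Its parts of length zero and one show that the same combination of entries of $\rho$ vanishes on $\pi$. So the entries of $Z$ span a space at least as large as the space of matrix coefficients of $\rho$. The latter is dual to the image of $\F[\pi]$ in $\operatorname{End}(U)$, and that image is isomorphic to $U$.
\end{proof}

\section{Fixed sets}\label{sec:fixed}

In this section $V=(\Z/p)^r$ and $X$ is a finite $V$-CW complex, for instance a closed manifold with a smooth action. We start with the form of the localisation theorem that we need.

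\begin{definition}
A complex of $R[V]$-modules is \emph{negligible} if it can be built, by quasi-isomorphisms and finitely many extensions, from complexes $R[V/W]\otimes M$ in which $W$ is a proper subgroup and $M$ has bounded cohomology.
\end{definition}

\begin{lemma}\label{lem:negligible}
For $x,x'\in X^V$ and any $n$, the restriction
\[
B_n(X;x,x')\longrightarrow B_n(X^V;x,x')
\]
is surjective and its kernel is negligible.
\end{lemma}
\begin{proof}
The map $\overline{\mathcal A}(X)\to\overline{\mathcal A}(X^V)$ is surjective with kernel $J=C^\bullet(X,X^V;R)$. Filter the kernel in the statement first by word length and then one tensor factor at a time. The quotients are shifts of the complexes
\[
\overline{\mathcal A}(X)^{\otimes a}\otimes J\otimes\overline{\mathcal A}(X^V)^{\otimes b},\qquad a+b<n.
\]
The skeleta of $X$ relative to $X^V$ give a finite filtration of $J$. Each of its quotients has cohomology in a single degree, and this cohomology is a finite sum of modules $R[V/W]$ with $W\neq V$. Since the other factors are flat over $R$ and have bounded cohomology, the claim follows.
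\end{proof}

For the rest of the section $R=\F$. Let $P\subset H^\bullet(V;\F)$ be the polynomial algebra generated by the Bocksteins of the classes of degree one. For every $p$, the module $H^\bullet(V;\F)$ is free of rank $2^r$ over $P$. Let $K$ be the graded field obtained by inverting the nonzero homogeneous elements of $P$. For a complex $M$ of $\F[V]$-modules with bounded cohomology put
\[
\Phi(M)=K\otimes_P H^\bullet(V;M),
\]
where $H^\bullet(V;M)$ is hypercohomology. This functor inverts quasi-isomorphisms and takes short exact sequences to long exact sequences.

\begin{lemma}\label{lem:Phi}
The functor $\Phi$ has the following properties.
\begin{enumerate}
\item $\dim_K\Phi(M)\leq2^r\dim H^\bullet(M)$.
\item If $V$ acts trivially on $M$, then $\Phi(M)\cong\Phi(\F)\otimes H^\bullet(M)$, naturally in $M$.
\item If $M$ is negligible, then $\Phi(M)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
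We have $\dim_K\Phi(\F)=2^r$. For the first claim, filter $M$ by its truncations and use that every simple $\F[V]$-module is trivial. The second is the K\"unneth formula. For the third, Shapiro's lemma gives $H^\bullet(V;\F[V/W]\otimes M)=H^\bullet(W;M)$. This is annihilated by the Bockstein of a nonzero character vanishing on $W$, which is a unit of $K$.
\end{proof}

We can now prove the main inequality. We write $\tau_{\leq N}M$ for the canonical truncation of $M$, that is, the subcomplex consisting of the elements of degree less than $N$ and the cocycles of degree $N$.

\begin{theorem}\label{thm:main}
Let $V$ be an elementary abelian $p$-group and let $X$ be a simply connected finite $V$-CW complex. Let $d\geq2$ be such that $H^i(X;\F)=0$ for $i>d$. Then every component $F$ of $X^V$ satisfies
\[
\beta_F(n)\leq b_X\big((d-1)n\big)\qquad\text{for all }n.
\]
In particular, $g_p(F)\leq g_p(X)$.
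\end{theorem}
\begin{proof}
Take the base point $x$ in $F$ and put $N=(d-1)n$. Consider the commutative square of equivariant inclusions
\[
\begin{array}{ccc}
\tau_{\leq N}B_n(X)&\longrightarrow&\tau_{\leq N}B_N(X)\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
B_n(X)&\stackrel{\iota}{\longrightarrow}&B_N(X).
\end{array}
\]
By Lemma \ref{lem:bar}, the left vertical map is a quasi-isomorphism and the cohomology of the top right corner has dimension $b_X(N)$. So $\Phi(\iota)$ factors through $\Phi(\tau_{\leq N}B_N(X))$, and Lemma \ref{lem:Phi} gives
\[
\operatorname{rank}_K\Phi(\iota)\leq2^r\,b_X(N).
\]

By Lemmas \ref{lem:negligible} and \ref{lem:Phi}, restriction to $X^V$ identifies $\Phi(\iota)$ with the tensor product of the identity of $\Phi(\F)$ and the map
\begin{equation}\label{eq:fixedmap}
H^\bullet(B_n(X^V))\longrightarrow H^\bullet(B_N(X^V)).
\end{equation}
Hence \eqref{eq:fixedmap} has rank at most $b_X(N)$.

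Sending the other components to $x$ makes $F$ a pointed retract of $X^V$. Thus the map $H^\bullet(B_n(F))\to H^\bullet(B_N(F))$ is a retract of \eqref{eq:fixedmap}, and it too has rank at most $b_X(N)$. The map that defines $\beta_F(n)$ factors through it. The last assertion follows from \eqref{eq:compare}.
\end{proof}

For simply connected components this answers Question \ref{q:main}.

\begin{corollary}\label{cor:elliptic}
In the situation of Theorem \ref{thm:main}, suppose that $F$ is simply connected. Then $b_F(n)\leq b_X((d-1)n)$. If $X$ is elliptic over $\F$, then $F$ is elliptic over $\F$ and over $\Q$, and
\[
\dim\pi_{\mathrm{even}}(F)\otimes\Q\;\leq\;\dim\pi_{\mathrm{odd}}(F)\otimes\Q\;\leq\;g_p(X).
\]
In particular, $\chi(F)\geq0$.
\end{corollary}
\begin{proof}
The first inequality follows from Theorem \ref{thm:main} and \eqref{eq:compare}. The rational Betti numbers of $\Omega F$ are bounded by the mod $p$ ones, so their partial sums have growth of degree at most $g_p(X)$. By the elliptic--hyperbolic dichotomy \cite[\S33]{FHT01}, the space $\pi_\bullet(F)\otimes\Q$ is finite dimensional.

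The algebra $H^\bullet(\Omega F;\Q)$ is free graded commutative, with $\dim\pi_{\mathrm{odd}}(F)\otimes\Q$ polynomial generators. Its degree of growth is therefore this number. The remaining two inequalities hold for every rationally elliptic space \cite[\S32]{FHT01}.
\end{proof}

For the other components we use a theorem of Lazard \cite{Laz65}; see also \cite[Chapter 12]{DDMS99}. For a finitely generated group $\pi$, the numbers $\dim\F[\pi]/I^n$ grow polynomially if and only if the pro-$p$ completion of $\pi$ is $p$-adic analytic. The degree of growth is then the dimension of the completion.

\begin{corollary}\label{cor:analytic}
In the situation of Theorem \ref{thm:main}, suppose that $X$ is elliptic over $\F$. Then the pro-$p$ completion of $\pi_1(F)$ is $p$-adic analytic of dimension at most $g_p(X)$. In particular, $\pi_1(F)$ does not map onto a free group of rank two.
\end{corollary}
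\begin{proof}
Combine Proposition \ref{prop:pi1} and Theorem \ref{thm:main} with Lazard's theorem. For the last statement, note that $\dim\F[\pi]/I^n=2^n-1$ when $\pi$ is free of rank two.
\end{proof}

For instance, a closed orientable surface of genus at least two is never a fixed component of a smooth action of $(\Z/p)^r$ on a simply connected compact homogeneous space.

\section{Products of odd spheres}\label{sec:odd}

The growth of a fixed set may be strictly smaller than that of the ambient space. We now show that parity prevents this for products of odd spheres. This is the counterpart of the invariance of the homotopy Euler characteristic under torus actions.

In this section $V=\Z/p$ and, unless we say otherwise, $R=\Z_{(p)}$. For a complex $M$ of $R[V]$-modules with bounded cohomology we write $\Tate^j(M)$ for its Tate hypercohomology. These groups are $\F$-vector spaces, they are $2$-periodic in $j$, and they vanish on negligible complexes.

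Suppose that $M$ is torsion free and that the action on it is trivial. The maps coming from the periodic complete resolution of $R$ are then alternately zero and multiplication by $p$. The Tate complex thus splits into copies of the cone of $p$ on $M$, and
\begin{equation}\label{eq:trivial}
\Tate^j(M)\cong\bigoplus_{i\equiv j\bmod2}H^i(M/pM),
\end{equation}
naturally in $M$.

\begin{theorem}\label{thm:even}
Let $X$ be a simply connected finite $\Z/p$-CW complex with nonempty fixed set $F$. Assume that
\begin{itemize}
\item $H^\bullet(\Omega X;\F)$ is concentrated in even degrees, and
\item the action on $H^\bullet(X;\Q)$ is trivial.
\end{itemize}
Then $F$ is connected, its bar complex over $\F$ has cohomology only in even degrees, and
\[
b_X(n)\leq\beta_F(n)\qquad\text{for all }n.
\]
In particular, $g_p(F)=g_p(X)$.
\end{theorem}
\begin{proof}
Choose any $x,x'\in F$. Put $B=B(X;x,x')$ and $M_N=\tau_{\leq N}B$.

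By Lemma \ref{lem:bar} and the universal coefficient theorem, $H^\bullet(B)$ is free over $R$ and concentrated in even degrees. The action on it is trivial. Indeed, the quotients of the length filtration of $B\otimes\Q$ have as cohomology the tensor powers of $\widetilde H^\bullet(X;\Q)$, on which the action is trivial. So the nontrivial isotypic summand of $B\otimes\Q$ is acyclic, and $H^\bullet(B)$ embeds in $H^\bullet(B\otimes\Q)$.

The quotient $M_N/M_{N-1}$ is quasi-isomorphic to $H^N(B)$ placed in degree $N$. By \eqref{eq:trivial}, its Tate cohomology vanishes in odd degrees and has dimension $\dim H^N(\Omega X;\F)$ in even degrees. Induction on $N$ with the long exact sequence gives
\begin{equation}\label{eq:parity}
\Tate^1(M_N)=0,\qquad\dim\Tate^0(M_N)=b_X(N),\qquad\Tate^0(M_{N-1})\hookrightarrow\Tate^0(M_N).
\end{equation}

Next we compare the two filtrations of $B$. With $d$ as in Lemma \ref{lem:bar}, we have equivariant inclusions
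\begin{align*}
B_n\stackrel{\simeq}{\longleftarrow}\tau_{\leq N}B_n\longrightarrow M_N&\qquad\text{for }N\geq(d-1)n,\\
M_N\stackrel{\simeq}{\longleftarrow}\tau_{\leq N}B_m\longrightarrow B_m&\qquad\text{for }m\geq N,
\end{align*}
in which the left-pointing arrows are quasi-isomorphisms. They define maps $B_n\to M_N$ and $M_N\to B_m$ in the derived category. Composing them in either order gives the inclusions of the corresponding filtration. Hence the systems $\Tate^j(M_N)$ and $\Tate^j(B_n)$ have the same colimit, which we call $T^j$. By Lemma \ref{lem:negligible} and \eqref{eq:trivial},
\begin{equation}\label{eq:T}
T^j\cong\bigoplus_{i\equiv j\bmod2}H^i\big(B(F;x,x')\otimes\F\big).
\end{equation}
Under this isomorphism, the image of $\Tate^j(B_n)$ consists of classes of length at most $n$.

The three conclusions now follow from \eqref{eq:parity} and \eqref{eq:T}. First, $T^0\neq0$, so $x$ and $x'$ lie in the same component by Remark \ref{rem:components}. As they were arbitrary, $F$ is connected. Second, $T^1=0$, so taking $x=x'$ shows that $B(F)\otimes\F$ has no odd cohomology. Third, $\Tate^0(M_n)$ has dimension $b_X(n)$ and injects into $T^0$ through $\Tate^0(B_n)$, so $b_X(n)\leq\beta_F(n)$. Together with Theorem \ref{thm:main} this gives $g_p(F)=g_p(X)$.
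\end{proof}

\begin{corollary}\label{cor:tower}
Let $X$ be a finite $\Z/p$-CW complex homotopy equivalent to a product of $k$ odd spheres of dimension at least three. Suppose that the fixed set $F$ is nonempty and that the action on $H^\bullet(X;\Q)$ is trivial, which is automatic if $p>k+1$. Then $F$ is connected and $g_p(F)=k$.

If $F$ is simply connected, then $H^\bullet(\Omega F;\Z_{(p)})$ is free and concentrated in even degrees, and the minimal model of $F$ is an exterior algebra on exactly $k$ odd generators. That is, $F$ is rationally the total space of a tower of $k$ odd spherical fibrations.
\end{corollary}
\begin{proof}
The indecomposables of $H^\bullet(X;\Q)$ form a representation of dimension $k$, and a nontrivial rational representation of $\Z/p$ has dimension at least $p-1$. So for $p>k+1$ the action on $H^\bullet(X;\Q)$ is unipotent, and hence trivial.

Since $\Omega X$ has only even cohomology, Theorem \ref{thm:even} applies and gives the first part. If $F$ is simply connected, it also shows that $H^\bullet(\Omega F;\F)$ is even. Therefore $H^\bullet(\Omega F;\Z_{(p)})$ is free and even, and the rational and mod $p$ Betti numbers of $\Omega F$ agree. It follows that $H^\bullet(\Omega F;\Q)$ is a polynomial algebra whose growth has degree $k$. Thus $\pi_{\mathrm{even}}(F)\otimes\Q=0$ and $\dim\pi_{\mathrm{odd}}(F)\otimes\Q=k$.
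\end{proof}

\begin{remark}
By Bott's theorem, the loop space of a compact simply connected Lie group has only even cohomology. Theorem \ref{thm:even} therefore contains, for elements of prime order, Borel's theorem that centralisers in such a group are connected \cite{Bor61}.
\end{remark}

\section{Examples}\label{sec:examples}

\begin{example}[The Heisenberg manifold as a fixed set]\label{ex:heisenberg}
Let $p$ be odd, let $L$ be a faithful complex character of $\Z/p$ and put $W=\C\oplus L\oplus L$. Regard $S^3$ as the one-point compactification of $\R\oplus L$. Collapsing the wedge gives an equivariant map
\[
c\colon S^3\times S^3\longrightarrow S^3\wedge S^3=W\cup\{\infty\}=S^6.
\]
On fixed sets, $c$ is a map $T^2\to S^2$ of degree $\pm1$.

Let $\xi$ be the equivariant vector bundle on $S^6$ obtained by gluing $\wedge^{\mathrm{even}}W$ to $\wedge^{\mathrm{odd}}W$ by Clifford multiplication along the unit sphere of $W$. It has real rank eight. Since $\pi_5(SO(8))=0$, it is trivial as a real bundle once the action is forgotten. So the sphere bundle of $c^*\xi$ is
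\[
X=S^3\times S^3\times S^7,
\]
with an action of $\Z/p$.

As $L$ and $L^2$ are nontrivial, the invariant parts of $\wedge^{\mathrm{even}}W$ and $\wedge^{\mathrm{odd}}W$ are $\wedge^0\C$ and $\wedge^1\C$. Over the fixed sphere $S^2$ they are glued by multiplication by $w\in S^1\subset\C$. Hence the fixed set $F$ is the circle bundle over $T^2$ with Euler number $\pm1$, that is, the Heisenberg manifold.

The pro-$p$ completion of $\pi_1(F)$ is the Heisenberg group over the $p$-adic integers. It has dimension three, so the bound in Corollary \ref{cor:analytic} is attained. On the other hand, $H^\bullet(F;\F)$ needs four algebra generators, one more than $H^\bullet(X;\F)$. Its classes of degree two are triple Massey products and are not cup products. So the number of generators can increase on passing to the fixed set, although the growth cannot.
\end{example}

\begin{example}[Nontrivial action on cohomology]
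The second hypothesis of Theorem \ref{thm:even} is needed. The cyclic permutation of the factors of $(S^3)^p$ has fixed set $S^3$, so the growth drops from $p$ to one. Next, identify $S^3\times S^3$ with the set of triples $(a,b,c)$ of unit quaternions satisfying $abc=1$. The cyclic permutation of the three entries has fixed set $\{a:a^3=1\}$, which is the disjoint union of a point and a $2$-sphere.
\end{example}

\begin{example}[Only the completion is controlled]
Let $\Sigma$ be a triangulated integral homology sphere. The join $\Sigma*S^1$ is homotopy equivalent to a sphere, and rotating the circle gives an action of $\Z/p$ with fixed set $\Sigma$. So the uncompleted fundamental group of a fixed component can be that of any homology sphere.
\end{example}

\section{Beyond elementary abelian groups}\label{sec:beyond}

We finish with two problems that we do not settle.

The first concerns an arbitrary finite $p$-group $G$. Choose a chain of normal subgroups $1=G_0\subset\dots\subset G_s=G$ with elementary abelian quotients, and let $F_i$ be the component of $X^{G_i}$ through a given point of $X^G$. If $F_0,\dots,F_{s-1}$ are simply connected, repeated use of Theorem \ref{thm:main} gives $g_p(F_s)\leq g_p(X)$. We do not know whether the assumption on the intermediate components can be removed.

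The second is the conjecture that $(\Z/p)^r$ can act freely on a product of $k$ spheres only if $r\leq k$. It was proved for $p=2$ in \cite{Van26}, and for primes that are large compared with the dimension in \cite{Han09}. Our argument needs a fixed base point, so it gives no information about free actions.

\end{document}
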